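\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Finite quotients of nilpotent orbit closures]
{Symplectic Resolutions of Finite Quotients of Nilpotent Orbit Closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quotients of a normalised nilpotent orbit closure in a
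complex simple Lie algebra by a finite group have a projective symplectic
resolution. The answer is given for (i)~all groups of inner automorphisms,
and (ii)~all groups of automorphisms, except on the minimal orbits of
$\Sl_3$ and $\Sl_4$. The minimal orbit of a symplectic Lie algebra, whose
quotients are linear quotient singularities, is left aside throughout.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A variety with symplectic singularities~\cite{Beauville} will be called
\emph{resolvable} if it has a projective resolution on which the symplectic
form extends without degenerating. Such resolutions are scarce, and their
existence has been studied closely for two classes of singularity. For
closures of nilpotent orbits the question was settled by Fu~\cite{Fu}. For
quotients of symplectic vector spaces by finite groups there is a long
series of results, beginning with Verbitsky~\cite{Verbitsky} and surveyed
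in~\cite{BST1,BST2}.

We study the class that combines the two. Let $Y$ be the normalised closure
of a nilpotent orbit in a simple Lie algebra~$\g$, and let $\Gamma$ be a
finite group of automorphisms of $\g$ preserving the orbit. When is
$Y/\Gamma$ resolvable?

The strategy is adapted from the classification of quaternionic K\"ahler
manifolds of cohomogeneity one by Dancer \& Swann~\cite{DS}. They use moment
maps to pass to adjoint orbits, prove that cohomogeneity is monotone in the
closure order so that only the smallest orbits survive, and identify the
survivors through the shared orbits of Brylinski \& Kostant~\cite{BK}. Here
the monotone quantity is the codimension of the fixed set of an
automorphism. It leaves only minimal orbits and one series of
next-to-minimal orbits, and the latter are shared with minimal ones. In the
two hardest cases there is an $SL_2$ commuting with~$\Gamma$, and the
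obstruction lies in the zero set of its moment map on a deformation.

The closest earlier work is that of Bellamy, Feigin \& Shlykov~\cite{BFS}.
For non-minimal orbits in type~$A$ and groups of inner automorphisms, they
show that the $\Q$-factorial terminalisations of $Y/\Gamma$ are the
quotients of the symplectic resolutions of~$Y$. We treat all types, together
with the minimal orbits, where $\Gamma$ can create new exceptional divisors.
The use of Calogero--Moser deformations as a test for resolvability is due
to Ginzburg \& Kaledin~\cite{GK}, and the use of local groups on a partial
resolution follows Bellamy \& Schedler~\cite{BS}.

The answer, Theorem~\ref{thm:main}, is a short list. For $\Gamma\ne1$ there
is a series of hypertoric varieties in type~$A$, there are quotients by one,
two or $n-1$ commuting reflections for~$\so_n$, and there are three
isolated examples, two for $\so_8$ and one for~$G_2$. Several of these
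varieties are familiar from other contexts, as we indicate. The main content
is that there are no others.

Two cases are not covered. The closure of the minimal orbit of
$\mathfrak{sp}_{2n}$ is $\C^{2n}/\{\pm1\}$, so its quotients belong to the
separate problem for linear quotients. On the minimal orbits of $\Sl_3$ and
$\Sl_4$ we classify only groups of inner automorphisms.

\section{Hypotheses}
\label{sec:hyp}

Let $\g\ne\Sl_2$ be a complex simple Lie algebra, $\OO$ a non-zero nilpotent
orbit and $Y$ the normalisation of~$\overline\OO$. Let $\Gamma$ be a finite
group of automorphisms of $\g$ preserving~$\OO$. It acts effectively, since
$\OO$ spans~$\g$. Both $Y$ and $Y/\Gamma$ are conical symplectic varieties,
and the symplectic form has weight one. A \emph{symplectic reflection} of
$Y$ is a non-trivial automorphism of finite order whose fixed set has a
component of codimension at most two. The word \emph{reflection} alone
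refers to a linear map fixing a hyperplane.

We shall use the following results, in which $X$ is a conical symplectic
variety.

\begin{enumerate}
\item[(A)] $X$ is resolvable if and only if some graded Poisson deformation
of $X$ has a smooth fibre. If $M\to X$ is a symplectic resolution, the base
of the universal graded Poisson deformation is the quotient of $H^2(M,\C)$
by a finite group, and the general fibre is smooth and symplectic
\cite{Nam2,Nam3,Losev}.
\item[(B)] If $X$ is resolvable, then all its $\Q$-factorial
terminalisations are smooth~\cite{Nam1}. Hence every projective crepant
partial resolution of $X$ is resolvable.
\item[(C)] Symplectic resolutions are semismall. A symplectic resolution $M$
of $X$ has no odd cohomology \cite[Lemma~2.11, Theorem~2.12]{Kaledin}. Since
$H^i(M,\mathcal O_M)=0$ for $i>0$, the number $b_2(M)$ equals the number of
exceptional divisors when $X$ is $\Q$-factorial.
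\item[(D)] For an irreducible complex reflection group $K\subset GL(\h)$,
the quotient $(\h\oplus\h^*)/K$ is resolvable only if $K$ is a symmetric
group, $G(m,1,r)$ or~$G_4$ \cite{Bellamy}. If $K\subset Sp(V)$ is
symplectically irreducible, $\dim V\geqslant6$ and $V/K$ is resolvable, then
$K$ is a symmetric group in its standard representation, or a wreath product
$K_0\wr S_r$ with $1\ne K_0\subset SL_2$ \cite{BS,BST1,BST2}.
\end{enumerate}

The next lemma is Verbitsky's argument~\cite{Verbitsky} in local form.

\begin{lemma}
\label{lem:link}
Let a finite group $K$ act effectively on a normal variety $X'$, and suppose
that $X'/K$ is a resolvable symplectic variety. Then each stabiliser $K_p$
is generated by those of its elements whose fixed set has codimension at
most two at~$p$. In particular, if $Y/\Gamma$ is resolvable, then $\Gamma$
is generated by symplectic reflections.
\end{lemma}

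\begin{proof}
Let $K'$ be the normal subgroup of $K_p$ generated by these elements. Choose
a small invariant neighbourhood $B$ of $p$ with $U=B/K_p$ contractible. The
map $B/K'\to U$ is unramified outside a set $Z$ of codimension at least
three. Let $\pi$ be a symplectic resolution. By~(C), $\pi^{-1}(Z)$ has
codimension at least two. So the induced connected covering of
$\pi^{-1}(U\setminus Z)$ extends to a covering of $\pi^{-1}(U)$. A
resolution of log terminal singularities induces an isomorphism of
fundamental groups~\cite{Takayama}, so $\pi^{-1}(U)$ is simply connected and
$K'=K_p$. For the last statement take $p$ to be the vertex.
\end{proof}

The following fact is also standard.

\begin{lemma}
\label{lem:local}
Let $K\subset Sp(V)$ be finite. If the germ of a resolvable variety at some
point is analytically isomorphic to that of $(V/K)\times\C^{2l}$ at the
origin, then $V/K$ is resolvable.
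\end{lemma}

\begin{proof}
The germ is $\Q$-factorial, so a projective crepant resolution $\pi$ of it
is the blow-up of an ideal $\pi_*\mathcal O(-D)$ with $D$ exceptional. By
semismallness, the components of $D$ lie over the strata of codimension two.
They are therefore given by the minimal resolutions of the transverse
Kleinian singularities, and the associated valuations are invariant under
scaling. Thus the ideal is homogeneous. Its blow-up is smooth and crepant
near the origin, and so everywhere. Now restrict to a general point
of~$\C^{2l}$.
\end{proof}

\section{Symplectic Reflections}
\label{sec:refl}

Let $\gamma\ne1$ be an automorphism of $\g$ of finite order. Write
$\g=\kk\oplus\m$, where $\kk$ is the fixed subalgebra and $\m$ is the sum of
the other eigenspaces. For $x\in\kk$ put
\[
\rho(x)=\rk(\ad x|_{\m}).
\]
This is the codimension at $x$ of the fixed set of $\gamma$ in the adjoint
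orbit of~$x$. It is even, since that fixed set is symplectic. It is positive
for $x\ne0$, since $\m$ generates~$\g$.

Suppose $\gamma$ is a symplectic reflection of~$Y$. The component of
codimension two cannot lie in $Y\setminus\OO$, for then $\gamma$ would fix
pointwise a non-zero orbit, and such an orbit spans~$\g$. Hence $\rho(x)=2$
for some $x\in\OO\cap\kk$. Write $h^\vee$ for the dual Coxeter number.

\begin{lemma}[Monotonicity]
\label{lem:mono}
Let $x\in\kk$ be nilpotent with $\rho(x)=2$. Then $\rho(x')=2$ for every
non-zero $x'$ in the closure of the orbit of $x$ in~$\kk$. If $x$ has a
non-zero component in a simple ideal $\kk_0$ of $\kk$, then
\begin{equation}
\label{eq:cox}
h^\vee(\kk_0)\geqslant h^\vee(\g)-1.
\end{equation}
\end{lemma}

\begin{proof}
The first statement holds because $\rho$ is lower semicontinuous, even and
positive. Take $x'$ to be a highest root vector of~$\kk_0$. Let $h'$ be its
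coroot and $j$ the Dynkin index in $\g$ of the corresponding~$\Sl_2$. The
trace of $(\ad h')^2$ is $4jh^\vee(\g)$ on $\g$ and $4h^\vee(\kk_0)$
on~$\kk$. Since $\rho(x')=2$, the non-trivial part of $\m$ as an
$\Sl_2$-module is $2S^1$ or $S^2$, with trace $4$ or~$8$.

If $j=1$, then $x'$ lies in the minimal orbit of $\g$, and the eigenvalue
$2$ of $\ad h'$ occurs only on~$x'$. So $S^2$ is excluded and equality holds
in~\eqref{eq:cox}. If $j\geqslant2$, then
$h^\vee(\kk_0)\geqslant2h^\vee(\g)-2$.
\end{proof}

\begin{proposition}
\label{prop:refl}
If $\gamma$ is a symplectic reflection of $Y$, then up to an automorphism of
$\g$ one of the following holds\textup:
\begin{enumerate}
\item[(i)] $\g=\Sl_n$, $\OO$ is minimal and $\gamma$ is induced by a
reflection in~$GL_n$\textup;
\item[(ii)] $\g=\so_n$ with $n\geqslant5$, $\OO$ is minimal or has partition
$(3,1^{n-3})$, and $\gamma$ is induced by a reflection in~$O(n)$\textup;
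\item[(iii)] $\g=\g_2$, $\OO$ is minimal and $\gamma$ generates the centre
of $SL_3\subset G_2$\textup;
\item[(iv)] $\OO$ is the minimal orbit of a symplectic Lie algebra, or it is
the minimal orbit of $\Sl_3$ and $\gamma$ is outer.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $x\in\OO\cap\kk$ with $\rho(x)=2$. In types $F_4$, $E_6$, $E_7$ and
$E_8$, no simple algebra of smaller dimension and no larger rank
satisfies~\eqref{eq:cox}. In type $G_2$ the inequality forces $\kk=\Sl_3$.
Then $\m=\C^3\oplus(\C^3)^*$, so $x$ has rank one and we obtain~(iii).

If $\gamma$ induces a symmetry of order three of the diagram $D_4$, then
$\kk$ has rank at most two, and \eqref{eq:cox} fails. If $\gamma$ is an
outer automorphism of $\Sl_n$, then $\kk$ is the isometry algebra of a
non-degenerate bilinear form. Its simple ideals are classical algebras
acting on spaces of dimension at most~$n$, and \eqref{eq:cox} fails for
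$n\geqslant5$. For $n=3$ we have $\kk=\Sl_2$, and the proof of the lemma
gives $j=1$, so $x$ is minimal. For $n=4$ we regard $\g$ as~$\so_6$.

In the remaining cases $\gamma$ acts on the defining representation, with
eigenspaces $V_\lambda$ preserved by~$x$. We use semicontinuity once more:
if $x$ preserves $U$ and $U'$, its rank on $U\otimes U'$ is at least
$\rk(x|_U)\dim U'$.

For $\Sl_n$, let $U$ be an eigenspace on which $x\ne0$. Then
$2\geqslant2\rk(x|_U)(n-\dim U)$, which gives~(i).

For orthogonal and symplectic algebras, choose
$U=V_\lambda+V_{\lambda^{-1}}$ with $x|_U\ne0$. Then
$U\otimes U^\perp\subset\m$. If $\lambda\ne\pm1$, then $\m$ also contains
$\Lambda^2V_\lambda$ or $S^2V_\lambda$ respectively, together with its dual.

For $\so_n$ we have $\rk(x|_U)\geqslant2$, so $\dim U^\perp\leqslant1$. If
$\lambda=\pm1$, then $\pm\gamma$ is a reflection and $x$ has rank two,
giving~(ii). Otherwise put $d=\dim V_\lambda$. The rank of $x$ on
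$\Lambda^2V_\lambda$ is at least $d-2$, so $(n,d)$ is $(5,2)$ or $(6,3)$,
and $x$ has rank one on~$V_\lambda$. Thus $x$ is minimal, and these cases
fall under (iv) and~(i).

For $\mathfrak{sp}_{2n}$ with $n\geqslant3$, the rank of $x$ on
$S^2V_\lambda$ is at least two, so $\lambda=\pm1$. Then $\dim U^\perp=2$ and
$x|_U$ has rank one. Also $x|_{U^\perp}=0$, since otherwise
$\rho(x)\geqslant\dim U\geqslant4$. So $x$ is minimal.
\end{proof}

With Lemma~\ref{lem:link}, this shows that $Y/\Gamma$ is not resolvable for
any $\Gamma\ne1$ unless $\OO$ appears in the proposition. We now take the
surviving orbits in turn.

\section{Special Linear Algebras}
\label{sec:A}

Write $\boldsymbol\mu_m$ for the group of $m$th roots of unity.

\begin{theorem}
\label{thm:A}
Let $\OO$ be the minimal orbit of $\Sl_n$, $n\geqslant3$, and let
$\Gamma\subset PGL_n$ be finite. Then $Y/\Gamma$ is resolvable if and only
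if $\Gamma$ is conjugate to the diagonal group
$\boldsymbol\mu_m^n/\boldsymbol\mu_m$ for some $m\geqslant1$.
\end{theorem}

\begin{proof}
Suppose $Y/\Gamma$ is resolvable, and put $P=\PP^{n-1}$. By~(B),
$T^*P/\Gamma$ is resolvable. Lemma~\ref{lem:link}, applied along the zero
section, shows that each stabiliser $\Gamma_x$ acts on $T_xP$ as a
reflection group. Hence $P/\Gamma$ is smooth.

Let $W\subset GL_n$ be generated by all reflections whose image lies
in~$\Gamma$. It is finite, and it maps onto $\Gamma$ by
Proposition~\ref{prop:refl}. If $d_1,\dots,d_n$ are its degrees, then
$P/\Gamma=\PP(d_1,\dots,d_n)$.

Suppose an integer $e$ divides $n-1$ of the degrees. By Springer's
theorem~\cite{Springer}, some $w\in W$ has a primitive $e$th root of unity
$\zeta$ as an eigenvalue of multiplicity at least $n-1$. Then $\zeta^{-1}w$
is the identity or a reflection, so it lies in~$W$. Thus $\zeta\in W$, and
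$e$ divides all the degrees. After removal of their common factor the
weights are therefore well formed. Smoothness now forces all the $d_i$ to
equal one number~$m$.

By the Shephard--Todd tables, an irreducible group with equal degrees has
rank one or is one of the rank-two groups $G(m,2,2)$ with $m\geqslant4$,
$G_7$, $G_{11}$ and~$G_{19}$. Suppose $W$ had a factor $W_1$ of rank two.
Since $n\geqslant3$, we may take a general point $x$ of the projectivised
fixed space of~$W_1$. The group $\Gamma_x$ is generated by the reflections
whose hyperplanes contain $x$, so it is~$W_1$. This contradicts
Lemma~\ref{lem:local} and~(D). Hence $W=\boldsymbol\mu_m^n$.

Conversely, for this group $Y/\Gamma$ is the Hamiltonian reduction of the
product of the $n$ surfaces $x_iy_i=z_i^m$. The group $\C^*$ acts with
weight $1$ on each $x_i$ and $-1$ on each $y_i$, and the moment map is
$\sum z_i$. Deform the surfaces to $x_iy_i=p_i(z_i)$, with $p_i$ a general
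monic polynomial of degree~$m$. At a point with non-trivial stabiliser,
every $z_i$ is a root of $p_i$, so $\sum z_i\ne0$. The deformed reduction is
therefore smooth, and (A) applies.
\end{proof}

These quotients are hypertoric varieties in the sense of Bielawski \&
Dancer~\cite{BD}.

\section{Orthogonal Algebras}
\label{sec:BD}

In this section $Y$ is the closure of the minimal orbit of $\so_n$, with
$n\geqslant6$. Until \S\ref{sec:tri}, $W\subset O(n)$ is a non-trivial
finite group generated by reflections. As $-1$ acts trivially on $Y$, we may
assume that $W$ contains every reflection in~$\pm W$. If $n=6$, we also
require $W\subset O(5)\times O(1)$. This excludes the case $(n,d)=(6,3)$ in
the proof of Proposition~\ref{prop:refl}. So the symplectic reflections of
$Y$ in the image of $W$ are exactly the images of the reflections in~$W$.

\subsection{A Family of Reductions}

Put $\h=\C^n$ and $V=\h\otimes\C^2=\h\oplus\h^*$. The moment map for $SL_2$
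on $V$ vanishes on the pairs of vectors which span an isotropic subspace.
This zero set is a reduced complete intersection, and its quotient by $SL_2$
is~$Y$ \cite{KP}.

Let $\mathfrak c$ be the space of conjugation-invariant functions on the set
of reflections of~$W$. The Calogero--Moser spaces $X_c$, $c\in\mathfrak c$,
form a flat graded Poisson deformation of $V/W$, compatible with products of
groups~\cite{EG}. The action of $SL_2$ and its moment map $\mu$ deform with
them. Let $T$ be the diagonal torus of~$SL_2$. We need three further
properties.

\begin{enumerate}
\item[(a)] There is a finite surjective $T$-equivariant map
$X_c\to\h/W\times\h^*/W$ \cite{EG}. In particular, $T$ has a fixed point.
\item[(b)] The Dunkl embedding identifies the part of $X_c$ over
$\h_{\mathrm{reg}}/W$ with $(\h_{\mathrm{reg}}\times\h^*)/W$ \cite{EG}.
There $T$ acts by $(a,b)\mapsto(ta,t^{-1}b)$, and its moment map is
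$\langle a,b\rangle$ plus a function of~$a$.
\item[(c)] If the stabiliser of $a\in\h$ is generated by one reflection $s$
and $c(s)\ne0$, then $X_c$ is smooth at all points over~$a$. Indeed, it is
formally a smooth factor times the Calogero--Moser space of $\Z/2$
\cite{Bellamy2}, which is a semi-simple adjoint orbit in~$\Sl_2$.
\end{enumerate}

The components of $\mu$ form a regular sequence on $V/W$. So the reductions
\[
Y_c=\mu^{-1}(0)/\!\!/SL_2
\]
form a flat graded Poisson deformation of~$Y/W$.

Let $K_0\subset SL_2$ be $\{\pm1\}$ if $-1\in W$, and trivial otherwise. It
acts trivially on every~$X_c$. Call a point of $Y_c$ \emph{principal} if it
corresponds to a closed orbit with stabiliser~$K_0$. By Luna's slice
theorem, principal points form an open subset of the total space of the
family, and the fibre of the quotient map over such a point is a single
orbit. The variety $Y_c$ is smooth at a principal point if $X_c$ is smooth
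along that orbit. A general point of $Y/W$ is principal, so by scaling every
$Y_c$ has principal points.

\begin{lemma}
\label{lem:versal}
If $Y/W$ is resolvable, then $Y_c$ is smooth and symplectic for general~$c$.
\end{lemma}

\begin{proof}
The class group of $Y$ is finite for $n\geqslant7$. For $n=6$ it is $\Z$,
and a reflection acts on it by~$-1$. So $Y/W$ is $\Q$-factorial. The fixed
set of a reflection is the minimal orbit closure of $\so_{n-1}$, which is
irreducible. Hence $Y/W$ has one stratum of codimension two for each class
of reflections, with transverse singularity~$A_1$. By~(C), a symplectic
resolution has $b_2=\dim\mathfrak c$.

The classifying map $\kappa$ from $\mathfrak c$ to the universal base
in~(A) is thus a graded map between cones of equal dimension. It suffices to
prove that $\kappa^{-1}(0)=\{0\}$, for then $\kappa$ is finite and
surjective.

Suppose $c(s)\ne0$. Take a general point $y\in Y$ fixed by $s$, represented
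by $(a,b)\in V$. The stabiliser of $a$ in $W$ is $\langle s\rangle$. The
stabiliser of $y$ is contained in $\pm\langle s\rangle$, so the image of $y$
in $Y/W$ is principal. By (b) and~(c), the fibres $Y_{tc}$ with $t\ne0$ are
smooth near this point, whereas $Y/W$ is singular there. The family $Y_{tc}$
is therefore not trivial, and $\kappa(c)\ne0$.
\end{proof}

\subsection{The Zero Set of the Moment Map}

\begin{lemma}
\label{lem:free}
If $Y_c$ is smooth and symplectic, then no element $g\in SL_2\setminus K_0$
has a fixed point in $\mu^{-1}(0)\subset X_c$.
\end{lemma}

\begin{proof}
The Hamiltonian vector field of an invariant function on $X_c$ preserves
$\mu^{-1}(0)$ and commutes with~$g$. So the closure of the image of
$\mu^{-1}(0)^g$ is a Poisson subvariety of~$Y_c$. It contains no principal
point. As $Y_c$ is irreducible and symplectic, this subvariety is empty.
\end{proof}

\begin{theorem}
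\label{thm:BD}
The quotient $Y/W$ is resolvable if and only if $W$ is generated by $k$
distinct commuting reflections, with $k=1$, $2$ or~$n$.
\end{theorem}

\begin{proof}
Suppose first that $W$ is not Abelian. Write $W=W_1\times W_2$, with $W_1$
irreducible of rank at least two and Coxeter number $h\geqslant3$.
Correspondingly $X_c=X^1\times X^2$. Put $\zeta=e^{2\pi i/h}$ and
$g=\operatorname{diag}(\zeta,\zeta^{-1})$, so $g\notin K_0$.

A Coxeter element of $W_1$ has a regular eigenvector $a$ with
eigenvalue~$\zeta$ \cite{Springer}. Choose an eigenvector $b$ in the dual
space with eigenvalue $\zeta^{-1}$ and $\langle a,b\rangle\ne0$. By~(b), the
points $(a,\lambda b)$, $\lambda\in\C$, of $X^1$ are fixed by $g$, and the
moment map of $T$ takes every value on them. By~(a), $X^2$ has a $T$-fixed
point. Hence $X_c$ has a $g$-fixed point at which the moment map of $T$
vanishes. The value of $\mu$ there is fixed by $g$, so it is diagonal, and
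therefore zero. This holds for every~$c$. By Lemmas \ref{lem:versal}
and~\ref{lem:free}, $Y/W$ is not resolvable.

Now let $W=(\Z/2)^k$. Our convention on $\pm W$ excludes $k=n-1$. For
general $c$ we have
\[
X_c=\OO_1\times\dots\times\OO_k\times(\C^2)^{n-k},\qquad
\mu(x,v)=\sum x_i+\sum v_j^2,
\]
where $\OO_i\subset\Sl_2=S^2\C^2$ is a semi-simple orbit with eigenvalues
$\pm c_i$, up to a fixed constant.

If $3\leqslant k\leqslant n-2$, the equation $\sum x_i=0$ has solutions.
With $v=0$ these give zeros of $\mu$ fixed by $-1\notin K_0$. So again $Y/W$
is not resolvable.

Finally let $k=1$, $2$ or $n$, and suppose $g\ne1$ fixes a zero $(x,v)$
of~$\mu$. Since $g$ fixes $x_1$, it is semi-simple, and so $v=0$. If
$g\ne-1$, the $x_i$ are proportional and $\sum\pm c_i=0$. This fails for
general~$c$. If $g=-1$ and $k\leqslant2$, the equation $\sum x_i=0$ forces
the same relation. So $SL_2/K_0$ acts freely on $\mu^{-1}(0)$. Thus $Y_c$ is
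smooth, and $Y/W$ is resolvable by~(A).
\end{proof}

For $k=1$ the resolution is the cotangent bundle of a quadric, and for $k=n$
the resolutions include the hyperpolygon spaces~\cite{Konno}. Quotients of
minimal orbits of type $D$ by four-groups also arise as transverse slices
between special nilpotent orbits~\cite{JLS}.

\subsection{Triality}
\label{sec:tri}

For $\so_8$ there are three types of symplectic reflection, one for each
eight-dimensional representation~$V_i$. We work in the compact form of the
automorphism group, and write $r_i(a)$ for the automorphism induced by the
reflection in a unit vector $a\in V_i$. The group $Spin(8)$ is transitive on
pairs of unit vectors in $V_1\times V_2$, with stabiliser~$G_2$. So any two
symplectic reflections of different types generate the centraliser $S_3$ of
a subgroup~$G_2$. We may identify each $V_i$ with the octonions so that this
$S_3$ contains the three elements~$r_i(1)$.

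Let $\Sl_3\subset\g_2$ annihilate a complex subalgebra of the octonions. We
have
\[
\so_8=\Sl_3\oplus\C^2\oplus(\C^3\otimes E)\oplus(\C^3\otimes E)^*,
\qquad\dim E=3.
\]
The centraliser of $\Sl_3$ in the automorphism group is
$Z=(\C^*)^2\rtimes S_3$. It acts on $E$ as the group generated by the
permutation matrices and the diagonal matrices of determinant one. The
normal space in $Y$ to the minimal orbit of $\Sl_3$ is $E\oplus E^*$. We
write $S_4$ for the subgroup $G(2,2,3)$ of~$Z$.

\begin{theorem}
\label{thm:tri}
Suppose $\Gamma$ contains symplectic reflections of more than one type. Then
$Y/\Gamma$ is resolvable if and only if $\Gamma$ is conjugate to $S_3$
or~$S_4$.
\end{theorem}

\begin{proof}
Suppose $Y/\Gamma$ is resolvable. We may assume $S_3\subset\Gamma$. Let $Q$
be the set of unit octonions $x$ with $r_1(x)\in\Gamma$. Since $S_3$
permutes the types, $\Gamma$ is generated by $S_3$ and these elements. If
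$Q=\{\pm1\}$, then $\Gamma=S_3$.

Let $x\in Q\setminus\{\pm1\}$, and take the subalgebra $\Sl_3$
annihilating~$x$. A general point of its minimal orbit has stabiliser
$\Gamma\cap Z$. By Lemma~\ref{lem:link} this is a group $G(k,k,3)$, with
$k\geqslant2$. Lemma~\ref{lem:local} and (D) give $k=2$. Hence $r_1(x)$
commutes with $r_1(1)$, that is, $x\perp1$. Any element of $Q$ can play the
r\^ole of~$1$, so $Q$ consists of mutually orthogonal pairs $\pm x$. If
there are two pairs, then $\Gamma=S_4$.

If there are more, three of them lie in a quaternion subalgebra~$\mathbb H$.
Let $K$ be the stabiliser of a general point of the minimal orbit of the
subalgebra $\Sl_2\subset\g_2$ annihilating~$\mathbb H$. It is generated by
its symplectic reflections, and these number
$\frac32\lvert Q\cap\mathbb H\rvert$, which is $9$ or~$12$. They are all
conjugate, so $K$ is symplectically irreducible on the non-trivial part of
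the tangent space. That part has dimension at least six, because $K$
contains a copy of~$S_4$. The wreath products in~(D) have more than one
class of symplectic reflections, so $K$ is a symmetric group.But neither $9$ nor $12$ has the form $\binom m2$.

Conversely, $Y/S_3$ is the normalised closure of the subregular orbit
of~$\g_2$ \cite{BK}. This orbit is even, so it has a Springer resolution.
Fu, Juteau, Levy \& Sommers~\cite{FJLS} show that in type $F_4$ the
transverse slice to the orbit $A_2$ in the closure of $F_4(a_3)$ is a
quotient of $Y$ by a group of automorphisms isomorphic to~$S_4$. As
$F_4(a_3)$ is even, this quotient is resolvable. By Theorem~\ref{thm:BD} and
the first part of the proof, their group is conjugate to ours.
\end{proof}

\section{The Algebra $\g_2$}
\label{sec:G}

Now let $Y$ be the closure of the minimal orbit of~$\g_2$. It is
$\Q$-factorial of dimension six. We take $\Gamma$ inside the compact group
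of automorphisms of the octonions. The symplectic reflections are the
elements $t_a$, for $a$ a unit imaginary octonion, where $t_a$ fixes $1$ and
$a$ and multiplies their orthogonal complement by $\exp(2\pi a/3)$. Note
that $t_{-a}=t_a^{-1}$.

If $b\ne\pm a$, then $a$ and $b$ generate a quaternion algebra. Its
pointwise stabiliser is a long root subgroup $L\cong SU(2)$. Both $t_a$ and
$t_b$ lie in the centraliser $S\cong SU(2)$ of $L$, and they rotate the
imaginary quaternions about $a$ and~$b$. If they generate a finite group, it
is therefore the binary tetrahedral group $2T$ or the binary icosahedral
group~$2I$. Under $L\times S$,
\begin{equation}
\label{eq:g2}
\g_2=\mathfrak l\oplus\mathfrak s\oplus(S^1\otimes S^3),
\end{equation}
and the long roots have weights $(\pm2,0)$ and $(\pm1,\pm3)$.

\subsection{Reduction to Two Groups}

\begin{lemma}
\label{lem:two}
If $Y/\Gamma$ is resolvable and $\Gamma$ is not cyclic, then $\Gamma$ is
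conjugate to the subgroup $2T$ or $2I$ of~$S$.
\end{lemma}

\begin{proof}
The group $\Gamma$ is generated by elements $t_a$, so it contains a subgroup
$2T\subset S$. By the discussion above, all the subgroups
$\langle t_a\rangle$ of $\Gamma$ are conjugate.

Suppose $t_a$ is not conjugate to its inverse. Then $\Gamma$ contains no
such~$2I$. So any two distinct members $t_a,t_b$ of one class are conjugate
in a group $2T$, which gives $\langle a,b\rangle=-1/3$. At most four unit
vectors have these mutual inner products, so $\Gamma=2T$.

Suppose $t_a$ is conjugate to its inverse. Then $Y/\Gamma$ has a single
stratum of codimension two. Its transverse singularity is $A_2$, and
monodromy interchanges the two exceptional curves. A symplectic resolution
$M$ therefore has $b_2(M)=1$.

The scaling action lifts to $M$ and has compact fixed set. The symplectic
form pairs tangent weights $w$ and $1-w$. So a fixed component $F$ has
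$3-\dim F$ negative weights, and the Bia{\l}ynicki-Birula decomposition
gives the identity of Poincar\'e polynomials
\[
P_M(t)=\sum_F t^{2(3-\dim F)}P_F(t).
\]
Hence there is exactly one fixed threefold $F$, it has $b_2=1$ and
$b_1=b_3=0$, and there are no fixed surfaces. The normal bundle of $F$ is
$T^*F$, with weight one.

Apply the localisation formula in equivariant $K$-theory~\cite{Thomason} to
$\mathcal O_M$. This computes the Hilbert series of $\C[Y]^\Gamma$. The
component $F$ contributes $\sum_k\chi(F,S^kTF)\,t^k$. A component with $\nu$
negative weights contributes a series divisible by $t^\nu$, so curves and
points do not affect the first two coefficients. Thus
$\chi(\mathcal O_F)=1$ and $\chi(TF)=\dim\g_2^\Gamma$. As $c_1c_2=24$ and
$c_3=4$, Riemann--Roch gives
\[
\dim\g_2^\Gamma=\tfrac12c_1^3-\tfrac{19}{24}c_1c_2+\tfrac12c_3
=\tfrac12c_1^3-17.
\]
By \eqref{eq:g2} we have $\g_2^\Gamma\subset\mathfrak l$, so
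$34\leqslant c_1^3\leqslant40$. Hence $F$ is a Fano threefold with $b_2=1$.
For such threefolds, $c_1^3$ is at most $32$ or is one of $40$, $54$
and~$64$ \cite{IP}. So $c_1^3=40$ and $\g_2^\Gamma=\mathfrak l$. Thus
$\Gamma\subset S$, and it is $2T$ or~$2I$.
\end{proof}

\subsection{The Moment Map of the Long Root Subgroup}

\begin{lemma}
\label{lem:binary}
If $\Gamma\subset S$ is $2T$ or $2I$, then $Y/\Gamma$ is not resolvable.
\end{lemma}

\begin{proof}
The central elements of $L$ and $S$ coincide, so the complexification of $L$
acts on $Y/\Gamma$ through $G=PSL_2$. Suppose $Y/\Gamma$ is resolvable.
By~(A) there is a graded Poisson deformation $\mathcal X\to\C$ whose fibre
$X$ over $1$ is smooth and symplectic. The functions of filtration at most
one on $X$ form a central extension of $\mathfrak l$, which splits. So the
Hamiltonian action of $G$ extends to the family.

Let $T\subset G$ be a maximal torus, with moment map $u$, and let
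$N\cong O(2)$ be its normaliser. Let $\gamma\in T$ be the involution, and
choose $w\in N\setminus T$. Scaling degenerates any subvariety of $X$ to a
cone of the same dimension in $Y/\Gamma$. We use this to make three
observations.

First, \emph{$X^T$ is finite and $X^N$ is empty}. No long root vanishes on
$T$, so the only $T$-fixed point of $Y/\Gamma$ is the vertex. Hence $X^T$ is
finite. At a point of $X^N$, the tangent space would be a sum of three
two-dimensional irreducible representations of $O(2)$. These are orthogonal,
so in a symplectic representation each has even multiplicity, which is
impossible.

Second, \emph{an element $k\ne1$ of finite order in $G$ with $\dim X^k>0$
has order $2$ or~$5$}. Lift $k$ to an element of $SL_2$ with eigenvalues
$\varepsilon^{\pm1}$. For some $q\in\Gamma$, with eigenvalues $\eta^{\pm1}$,
the product $kq$ fixes a non-zero point of~$Y$. By Borel's fixed point
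theorem it fixes a long root vector, so $\varepsilon=\eta^{\pm3}$. The order
of $\eta$ is $1$, $2$, $3$, $4$, $5$, $6$ or $10$, and the claim follows.

Third, \emph{the set $C=X^\gamma\cap u^{-1}(0)$ contains one or two
one-dimensional $T$-orbits}. For $k=\gamma$, the element $q$ above has order
four, and all such elements of $\Gamma$ are conjugate. So
$(Y/\Gamma)^\gamma$ is the image of the nilpotent cone $\Sigma$ of the
subalgebra $\Sl_2$ with roots $\pm(1,3)$. On $\Sigma\setminus\{0\}$ the
function $u$ vanishes simply, along the two root lines. The group $\Gamma$
acts freely at the non-zero points of these lines: an element fixing such a
point has $\eta^3=1$ and lies in $\langle q\rangle$. Write $\ell_\pm$ for
the images of the lines.

Near a general point of $\ell_\pm$, the set
$\mathcal X^\gamma\cap u^{-1}(0)$ is therefore a smooth surface, submersive
over~$\C$. So $C$ contains a one-dimensional orbit. Every such orbit
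degenerates to $\ell_+$, $\ell_-$ or both, and each line lies in the
degeneration of only one orbit. This proves the third observation. Moreover,
a closed orbit degenerates to both lines, because the weights of $T$ on its
coordinate ring are unbounded in both directions.

Suppose one of these orbits is not closed. Its limit point $x$ is an
isolated $T$-fixed point on a smooth symplectic surface in~$X^\gamma$. So
$C$ has two branches at~$x$. The same holds at $wx$, and $wx\ne x$ by the
first observation. An orbit in an affine variety has at most one limit
point, so $C$ would contain four one-dimensional orbits. This is impossible.

Hence $C$ contains exactly one one-dimensional orbit, and it is closed. The
element $w$ preserves it and inverts $T$, so $w$ fixes one of its
points~$x$. The stabiliser $G_x$ contains the four-group
$\langle\gamma,w\rangle$. In particular, the moment map of $G$ vanishes on
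the orbit $Gx$.

If $G_x$ were infinite, it would contain a conjugate of $N$, contrary to the
first observation. So $G_x$ is finite. Each of its elements then fixes a
curve in $Gx$, and so has order $1$, $2$ or~$5$. The only finite subgroup of
$PSL_2$ with this property that contains a four-group is the four-group
itself. The three involutions of $G_x$ are not conjugate in~$G_x$. So the
set of points $gx$ with $g^{-1}\gamma g\in G_x$ contains three distinct
one-dimensional $T$-orbits. All of them lie in $C$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:G}
For $\Gamma\ne1$, the quotient of the minimal orbit closure of $\g_2$ by
$\Gamma$ is resolvable if and only if $\Gamma$ is conjugate to the centre
of~$SL_3$.
\end{theorem}

\begin{proof}
Necessity follows from Lemmas \ref{lem:link}, \ref{lem:two}
and~\ref{lem:binary}. For the centre of $SL_3$, the quotient is the
nilpotent cone of~$\Sl_3$ \cite{BK}, which has the Springer resolution.
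\end{proof}

\section{The Classification}

\begin{theorem}
\label{thm:main}
Let $\OO$ be a non-zero nilpotent orbit in a complex simple Lie
algebra~$\g$, other than the minimal orbit of a symplectic Lie algebra. Let
$Y$ be the normalisation of~$\overline\OO$. Let $\Gamma\ne1$ be a finite
group of automorphisms of $\g$ preserving~$\OO$. If $\OO$ is the minimal
orbit of $\Sl_3$ or $\Sl_4$, assume that $\Gamma$ consists of inner
automorphisms.

Then $Y/\Gamma$ has a projective symplectic resolution if and only if, up to
an automorphism of $\g$, the triple $(\g,\OO,\Gamma)$ appears in
Table~\ref{tab}.
\end{theorem}

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
$\g$ & $\OO$ & $\Gamma$\\
\hline\hline
$\Sl_n$, $n\geqslant3$ & minimal &
  $\boldsymbol\mu_m^n/\boldsymbol\mu_m$, $m\geqslant2$\\
$\so_n$, $n\geqslant7$ & minimal & $(\Z/2)^k$, $k=1,2,n-1$\\
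$\so_n$, $n\geqslant5$ & $(3,1^{n-3})$ & $(\Z/2)^k$, $k=1,n-1$\\
$\so_8$ & minimal & $S_3$ and $S_4$, as in \S\ref{sec:tri}\\
$\g_2$ & minimal & the centre of $SL_3$\\
\hline
\end{tabular}
\medskip
\caption{The resolvable quotients. The group $(\Z/2)^k$ is generated by $k$
commuting reflections in $O(n)$.}
\label{tab}
\end{table}

\begin{proof}
If $Y/\Gamma$ is resolvable, then $\Gamma$ is generated by symplectic
reflections, by Lemma~\ref{lem:link}. These are of types (i)--(iii) in
Proposition~\ref{prop:refl}. The minimal orbits are covered by Theorems
\ref{thm:A}, \ref{thm:BD}, \ref{thm:tri} and~\ref{thm:G}. Note that $n-1$
commuting reflections and $n$ commuting reflections generate the same group
modulo~$\pm1$.

It remains to treat the orbit $(3,1^{n-3})$. Here $\Gamma$ is the image of a
reflection group $W'\subset O(n)$. This orbit is shared with the minimal
orbit of $\so_{n+1}$: the moment map for $SO(n)$ identifies $Y$ with the
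quotient of that orbit closure by the reflection in the last
coordinate~\cite{BK}. So $Y/\Gamma$ is its quotient by $W'\times O(1)$.
Adjoin any further reflections in $\pm(W'\times O(1))$ and apply
Theorem~\ref{thm:BD}. Its extra hypothesis holds when $n+1=6$. The case
$k=1$ there gives $\Gamma=1$, and the cases $k=2$ and $k=n+1$ give the third
row of the table.
\end{proof}

\begin{remark}
Three entries of the table are the shared-orbit pairs
$(\so_n,\so_{n-1})$, $(\so_8,\g_2)$ and $(\g_2,\Sl_3)$. In the types $F_4$,
$E_6$, $E_7$ and $E_8$, no non-trivial group of automorphisms gives a
resolvable quotient of any nilpotent orbit closure.
\end{remark}

\begin{remark}
On the minimal orbits of $\Sl_3$ and $\Sl_4$, there are outer automorphisms
that act as symplectic reflections. They interchange the two Springer
resolutions, so the argument of \S\ref{sec:A} does not apply to groups
containing them. Theorem~\ref{thm:BD} covers some of these groups for
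$\Sl_4=\so_6$, but we have not classified the rest.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Beauville} A.~Beauville, \emph{Symplectic singularities}, Invent.
Math. \textbf{139} (2000).

\bibitem{Bellamy} G.~Bellamy, \emph{On singular Calogero--Moser spaces},
Bull. London Math. Soc. \textbf{41} (2009).

\bibitem{Bellamy2} G.~Bellamy, \emph{Cuspidal representations of rational
Cherednik algebras at $t=0$}, Math. Z. \textbf{269} (2011).

\bibitem{BFS} G.~Bellamy, M.~Feigin and P.~Shlykov, \emph{Finite group
actions on the non-minimal nilpotent orbit closures in type~A},
arXiv:2610.37396.

\bibitem{BS} G.~Bellamy and T.~Schedler, \emph{On the (non)existence of
symplectic resolutions of linear quotients}, Math. Res. Lett. \textbf{23}
(2016).

\bibitem{BST1} G.~Bellamy, J.~Schmitt and U.~Thiel, \emph{Towards the
classification of symplectic linear quotient singularities admitting a
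symplectic resolution}, Math. Z. \textbf{300} (2022).

\bibitem{BST2} G.~Bellamy, J.~Schmitt and U.~Thiel, \emph{On parabolic
subgroups of symplectic reflection groups}, Glasgow Math. J. \textbf{65}
(2023).

\bibitem{BD} R.~Bielawski and A.~Dancer, \emph{The geometry and topology of
toric hyperk\"ahler manifolds}, Comm. Anal. Geom. \textbf{8} (2000).

\bibitem{BK} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality,
and Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994).

\bibitem{DS} A.~Dancer and A.~Swann, \emph{Quaternionic K\"ahler manifolds
of cohomogeneity one}, Internat. J. Math. \textbf{10} (1999),
arXiv:math/9808097.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection
algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism},
Invent. Math. \textbf{147} (2002).

\bibitem{Fu} B.~Fu, \emph{Symplectic resolutions for nilpotent orbits},
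Invent. Math. \textbf{151} (2003).

\bibitem{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Local
geometry of special pieces of nilpotent orbits}, arXiv:2308.07398.

\bibitem{GK} V.~Ginzburg and D.~Kaledin, \emph{Poisson deformations of
symplectic quotient singularities}, Adv. Math. \textbf{186} (2004).

\bibitem{IP} V.~A. Iskovskikh and Yu.~G. Prokhorov, \emph{Fano varieties},
Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem{JLS} D.~Juteau, P.~Levy and E.~Sommers, \emph{Minimal special
degenerations and duality}, preprint, 2023.

\bibitem{Kaledin} D.~Kaledin, \emph{Symplectic singularities from the
Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

\bibitem{Konno} H.~Konno, \emph{On the cohomology ring of the hyperK\"ahler
analogue of the polygon spaces}, Contemp. Math. \textbf{309} (2002).

\bibitem{KP} H.~Kraft and C.~Procesi, \emph{On the geometry of conjugacy
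classes in classical groups}, Comment. Math. Helv. \textbf{57} (1982).

\bibitem{Losev} I.~Losev, \emph{Deformations of symplectic singularities and
orbit method for semisimple Lie algebras}, Selecta Math. \textbf{28} (2022).

\bibitem{Nam1} Y.~Namikawa, \emph{Flops and Poisson deformations of
symplectic varieties}, Publ. Res. Inst. Math. Sci. \textbf{44} (2008).

\bibitem{Nam2} Y.~Namikawa, \emph{Poisson deformations of affine symplectic
varieties}, Duke Math. J. \textbf{156} (2011).

\bibitem{Nam3} Y.~Namikawa, \emph{Poisson deformations of affine symplectic
varieties, II}, Kyoto J. Math. \textbf{50} (2010).

\bibitem{Springer} T.~A. Springer, \emph{Regular elements of finite
reflection groups}, Invent. Math. \textbf{25} (1974).

\bibitem{Takayama} S.~Takayama, \emph{Local simple connectedness of
resolutions of log-terminal singularities}, Internat. J. Math. \textbf{14}
(2003).

\bibitem{Thomason} R.~W. Thomason, \emph{Une formule de Lefschetz en
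$K$-th\'eorie \'equivariante alg\'ebrique}, Duke Math. J. \textbf{68}
(1992).

\bibitem{Verbitsky} M.~Verbitsky, \emph{Holomorphic symplectic geometry and
orbifold singularities}, Asian J. Math. \textbf{4} (2000).

\end{thebibliography}
\end{document}
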